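\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Spectral curves of cmc tori in every genus]{The space of spectral curves of constant mean curvature tori in $\R^3$ in every genus}
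\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, for every $g\ge2$, the closure of the set of genus $g$ spectral curves of constant mean curvature tori in $\R^3$, and thereby prove a conjecture of Carberry and Schmidt. Once the Sym point is fixed, this closure is a connected real-analytic manifold of dimension $2g-2$. We parameterise it globally by an explicit finite union of open simplices, which is a single triangle for $g=2$ and is homeomorphic to $\bbS^1\times\R^3$ for $g=3$. The periods are known to be global coordinates in genus two. We show that they are local coordinates on a dense open set in every genus, and that they fail to separate the spectral curves of tori in every genus $g\ge3$.
\end{abstract}
\maketitle

\section{Introduction and Definitions}
\subsection{Introduction}
The first immersed tori of constant mean curvature (cmc) in $\R^3$ were found by Wente \cite{Wen}. Pinkall and Sterling \cite{PS}, Hitchin \cite{Hi} and Bobenko \cite{Bob} then encoded every such torus by a hyperelliptic spectral curve, a Sym point on the unit circle and a line bundle. The closing conditions do not involve the line bundle, so the problem is to decide which curves occur. Every genus $g\ge2$ does \cite{EKT,Ja}. The conditions on the curve are transcendental, and one therefore studies the closure of the set of curves which satisfy them.

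Carberry and Schmidt \cite{CS} showed that this closure lies in the set $\calS^g$ of curves whose two distinguished differentials have a common root on the unit circle. They proved equality for $g=2$ and conjectured it for all $g$. Carberry, Kilian, Klein and Schmidt \cite{CKKS} then described genus two completely: the periods map the part $\calS^2_1$ with Sym point $1$ diffeomorphically onto an open triangle, whose rational points are the tori. The recent papers \cite{HOS,Og} study isoperiodic deformations in arbitrary genus without imposing the conditions at the Sym point. In \cite{HOS}, genus two is still the only case in which the closure is listed as known.

Here we treat all genera. Theorem~\ref{Th:main} shows that $\calS^g_1$ is a connected manifold in which the tori are dense, and gives a global parameterisation of it. The theorem also shows that the parameterisation by periods of \cite{CKKS} cannot be extended to any genus $g\ge3$. Our parameters come instead from the flat metric of a third differential, which has its poles over the Sym point. They are the lengths and heights of a weighted planar forest, as in Figure~\ref{fig:forests}.

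\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\draw (0,0)--(2.6,0);
\draw (1.3,0)--(1.3,0.8)--(0.7,1.3) (1.3,0.8)--(1.9,1.3);
\fill (1.3,0.8) circle (2pt);
\draw (4,0)--(7.2,0);
\draw (5.1,0)--(5.1,0.8)--(4.5,1.3) (5.1,0.8)--(5.7,1.3) (6.5,0)--(6.5,1);
\fill (5.1,0.8) circle (2pt);
\draw (8.6,0)--(11.2,0);
\draw (9.9,1.6)--(9.9,0.95)--(9.3,0.55) (9.9,0.95)--(10.5,0.55);
\fill (9.9,0.95) circle (2pt);
\end{tikzpicture}
\caption{The forest in genus two (left) and the two kinds of forest in genus three. The marked vertex is the branch point $\lambda=0$.}\label{fig:forests}
\end{figure}

The third differential is the quasimomentum of the focusing nonlinear Schr\"odinger equation, whose zero level set is studied in \cite{BT}. Describing moduli by the trajectories of such a differential is an established idea. Bogatyrev \cite{Bog} used weighted trees for real hyperelliptic curves with a differential of the third kind, and B\"odigheimer's Hilbert uniformisation (see \cite{BBK}) uses dipole potentials. Chains of noncrossing partitions are used for spaces of polynomials by Dougherty and McCammond \cite{DM}. What makes the idea useful here is that the transcendental condition defining $\calS^g_1$ becomes a condition on the valence of one vertex.

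\subsection{The definition of $\calH^g$ and $\calB_a$}
We follow the notation of \cite{CS,CKKS}. Let $P^d_\R$ be the space of polynomials $p$ of degree at most $d$ with $\lambda^d\,\overline{p(\bar\lambda^{-1})}=p(\lambda)$. Let $\calH^g$ consist of those $a\in P^{2g}_\R$ which have simple roots, a unimodular highest coefficient, and $\lambda^{-g}a(\lambda)>0$ on $\bbS^1$. Such an $a$ is determined by its $g$ roots in the punctured unit disc, so $\calH^g$ is a connected real-analytic manifold of dimension $2g$. The compact curve $\Sigma_a$ given by $\nu^2=\lambda a(\lambda)$ has the involutions
\[
\sigma(\lambda,\nu)=(\lambda,-\nu),\qquad \rho(\lambda,\nu)=(\bar\lambda^{-1},\bar\lambda^{-g-1}\bar\nu).
\]
Let $\calB_a$ be the space of those $b\in P^{g+1}_\R$ for which $\Theta(b)=\frac{b}{\nu}\frac{d\lambda}{\lambda}$ has imaginary periods. The map $\calB_a\to\C$, $b\mapsto b(0)$, is an isomorphism of real vector spaces. The \emph{normalised basis} $(b_1,b_2)$ is the one with $b_1(0)=1$ and $b_2(0)=\mi$.

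\subsection{The space $\calS^g_1$ and the period map}
Let $g\ge2$, and put
\[
\calS^g_1=\{a\in\calH^g\mid b(1)=0\text{ for all }b\in\calB_a\}.
\]
The set $\calP^g_1$ of spectral curves of cmc tori with Sym point $1$ consists of those $a\in\calS^g_1$ for which $\calB_a$ has a basis with $\Theta(b)=d\ln\mu$, where $\mu\cdot\sigma^*\mu=1$ and $\mu=\pm1$ over $\lambda=1$ \cite[Section~2]{CS}. Applying all rotations of $\lambda$ to $\calS^g_1$ and $\calP^g_1$ gives the sets $\calS^g$ and $\calP^g$. Finally, $\calR^g\supset\calS^g$ is the subvariety of $\calH^g$ on which $\calB_a$ has a common root.

Cut $\Sigma_a$ into a polygon along a canonical homology basis $A_j,B_j$ with $\rho_*A_j=-A_j$, and let $\gamma$ be a path in the polygon joining the two points over $\lambda=1$. For $b\in\calB_a$ the $A$-periods of $\Theta(b)$ vanish. Its integral along $\gamma$ is imaginary, because the $\sigma$-odd primitive of $\RE\Theta(b)$ vanishes over $\bbS^1$. The \emph{period map} is
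\[
\Pi:\calS^g_1\to\Gr(2,\R^{g+1}),\qquad
\Pi(a)=\Big\{-\mi\Big(\int_{B_1}\Theta(b),\dots,\int_{B_g}\Theta(b),\int_\gamma\Theta(b)\Big)\Bigm| b\in\calB_a\Big\}.
\]
It is defined locally, by continuing the cycles, and Lemma~\ref{L:reciprocity} confirms that $\Pi(a)$ is a plane. By clearing denominators one sees that
\begin{equation}\label{eq:rational}
a\in\calP^g_1\quad\Longleftrightarrow\quad\Pi(a)\text{ is spanned by rational vectors}.
\end{equation}
For $g=2$, the map to the triangle in \cite{CKKS} is $\Pi$ written in an affine chart.

\subsection{The space $\calD^g$}
\begin{definition}
A \emph{diagram} $D=(\iota,u)$ consists of a subdivision of $\R$ by finitely many points into open intervals $I_0<\dots<I_m$, an involution $\iota$ of their union, and a function $u\ge0$ which is constant on each $I_j\times I_k$, such that the following hold.
\begin{enumerate}
\item[(D1)] On each $I_j$, the map $\iota$ is the identity or a reflection onto another interval. It is the identity on $I_0$ and $I_m$. If $x<x'<\iota(x)$, then $x<\iota(x')<\iota(x)$ and $\iota(x')\ne x'$.
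\item[(D2)] For each $c\ge0$, the condition $u(x,x')\le c$ defines an equivalence relation $\sim_c$. It is noncrossing: if $x_1<x_2<x_3<x_4$, $x_1\sim_cx_3$ and $x_2\sim_cx_4$, then $x_1\sim_cx_2$.
\item[(D3)] We have $x\sim_0\iota(x)$, and any two fixed points of $\iota$ are $\sim_0$-equivalent.
\end{enumerate}
Refining the subdivision does not change the diagram.
\end{definition}

A diagram is a rule for gluing the half strips $\bar I_j\times[0,\infty)$, with coordinate $w=x+\mi t$, into a flat surface $X_D$. Identify $(x,0)$ with $(\iota(x),0)$. At each height $t$ which is not a value of $u$, glue the right edge of the $j$-th strip to the left edge of the strip which follows it in its $\sim_t$-class; bounded classes are ordered cyclically. Then take the closure of these identifications.

By (D1), the part $\Gamma_D$ of $X_D$ at height $0$ is a forest. One component is the \emph{base line}, formed by the fixed intervals, with trees rooted on it. Each other $\sim_0$-class closes up to a \emph{floating} tree. An \emph{odd vertex} is a vertex of $\Gamma_D$ which has odd valence and is not on the base line. A diagram with $u=0$ is simply a planar metric forest rooted on a line, read along its contour.

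\begin{definition}\label{D:model}
The space $\calD^g$ consists of the pairs $(D,v)$, where $D$ has exactly $g+1$ odd vertices and $v$ is an odd vertex of valence at least $3$, modulo the maps $x\mapsto\kappa x+x_0$, $u\mapsto\kappa u$ with $\kappa>0$.
\end{definition}

The topology is as follows. We write $D_n\to D$ if the coarsest subdivisions and the functions $u_n$ stay bounded, and $\iota_n\to\iota$, $u_n\to u$ almost everywhere. We write $(D_n,v_n)\to(D,v)$ if moreover, for every $\varepsilon>0$, there is an interval of points $x$ such that $(x,0)$ is within distance $\varepsilon$ of $v$ in $X_D$, and of $v_n$ in $X_{D_n}$ for large $n$. The space $\calD^g$ carries the quotient topology.

\subsection{The Main Result}
\begin{theorem}\label{Th:main}
Let $g\ge2$.
\begin{enumerate}
\item[(i)] $\calS^g_1$ is a connected real-analytic submanifold of $\calH^g$ of dimension $2g-2$. The set $\calP^g_1$ is countable, and its closure in $\calH^g$ is $\calS^g_1$.
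\item[(ii)] There is a homeomorphism $\calD^g\to\calS^g_1$. The space $\calD^g$ is partitioned into finitely many open simplices, and on each of them this map is a real-analytic embedding. The space $\calD^2$ is one open triangle, and $\calD^3$ is homeomorphic to $\bbS^1\times\R^3$.
\item[(iii)] The period map $\Pi$ has discrete fibres. It is a local diffeomorphism exactly where $\deg\gcd(\calB_a)=1$, and this holds on a dense open subset of $\calS^g_1$.
\item[(iv)] For $g\ge3$ the space $\calS^g_1$ is not simply connected. It contains a point, every neighbourhood of which contains two different elements of $\calP^g_1$ with the same image under $\Pi$.
\end{enumerate}
\end{theorem}

Let $\calR^g_{\max}$ be the set of points at which $\calR^g$ has maximal dimension. It is proved in \cite{CS} that $\calR^g_{\max}\subset\overline{\calP^g}\subset\calS^g$, and conjectured that $\calR^g\supsetneq\calR^g_{\max}=\calS^g$ for $g>2$. Both parts of this conjecture are true.

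\begin{corollary}\label{C:conjecture}
For every $g\ge3$ we have $\calR^g\supsetneq\calR^g_{\max}=\overline{\calP^g}=\calS^g$.
\end{corollary}

\begin{remark}
In genus two, \cite{CKKS} also determines the image of $\Pi$. We do not determine this image for $g\ge3$, and we do not express the condition \eqref{eq:rational} in terms of the diagram. By (iv), knowing the image would not by itself enumerate the tori, since the periods no longer determine the curve.
\end{remark}

\subsection{Outline of proof and summary of sections}
In Section~\ref{Se:prelim} we move the Sym point to infinity and use a reciprocity law to rewrite the definition of $\calS^g_1$. In Section~\ref{Se:local} we differentiate that law. The derivative of the periods turns out to be a Sylvester matrix, which gives the smoothness of $\calS^g_1$ and the Jacobian of $\Pi$. Section~\ref{Se:global} constructs the homeomorphism with $\calD^g$. Section~\ref{Se:topology} uses it to describe genus three and to prove connectedness. Theorem~\ref{Th:main} is proved in Section~\ref{Se:proof}, where (iv) follows from a change of sign of the Jacobian. Section~\ref{Se:roots} proves Corollary~\ref{C:conjecture}.

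\section{Preliminary results}\label{Se:prelim}
Let $\bbH$ be the upper half plane, and let $\R^d[z]$ denote the real polynomials of degree at most $d$. For a finite set $Z\subset\bbH$, let $\Sigma_Z$ be the compact curve
\[
y^2=R_Z(z)=\prod_{\zeta\in Z}(z-\zeta)(z-\bar\zeta),
\]
with $\sigma(z,y)=(z,-y)$ and $\rho(z,y)=(\bar z,\bar y)$. Let $\infty_\pm$ be the points at which $y/z^{|Z|}=\pm1$. For a polynomial $s$ put $\omega_s=s\,dz/y$.

\begin{lemma}\label{L:h}
There is a unique harmonic function $h_Z$ on $\Sigma_Z\setminus\{\infty_\pm\}$ with $h_Z\mp\IM z\to0$ at $\infty_\pm$. It satisfies $dh_Z=\IM\omega_p$ for a real monic polynomial $p$ of degree $|Z|$. The function $H=|h_Z|$ on $\overline\bbH$ vanishes on $\R\cup Z$ and satisfies $H\le\IM z$. For each $c\ge0$ the set $\{H>c\}$ is connected.
\end{lemma}
\begin{proof}
There is a unique $\sigma$-odd harmonic function $h$ with the singular parts $\pm\IM z$. By uniqueness it is also $\rho$-odd. Hence it vanishes over $\R\cup Z$ and has no constant term at $\infty_\pm$, and $2\mi\,\partial h$ has the stated form. The function $H-\IM z$ is subharmonic and vanishes on $\R\cup\{\infty\}$, so it is non-positive. By the maximum principle every component of $\{H>c\}$ is unbounded, and near infinity this set has only one component.
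\end{proof}

The coordinate $z=\mi\frac{1+\lambda}{1-\lambda}$ sends $\lambda=0,1,\infty$ to $z=\mi,\infty,-\mi$. It identifies $a\in\calH^g$ with a set $Z=\{\mi,\zeta_1,\dots,\zeta_g\}\subset\bbH$, and $\Sigma_a$ with $\Sigma_Z$. We write $R=R_Z$, and orient $\gamma$ from $\infty_-$ to $\infty_+$. The forms $-\mi\Theta(b)$ become
\[
\theta_\beta=\frac{\beta(z)\,dz}{(z^2+1)\,y},\qquad\beta\in\R^{g+1}[z].
\]
Let $\hat\calB_a$ be the plane which corresponds to $\calB_a$. Then $\beta\mapsto\beta(\mi)$ is an isomorphism $\hat\calB_a\to\C$, and $a\in\calS^g_1$ if and only if $\hat\calB_a\subset\R^g[z]$.

Let $\eta$ be a $\sigma$-odd differential without residues and without $A$-periods, which is regular at $\infty_\pm$. Let $\epsilon(\eta)$ be the value of $\eta/d(z^{-1})$ at $\infty_+$. For $s=s_{g+1}z^{g+1}+\dots\in\R^{g+1}[z]$ put
\begin{align*}
P(\eta)&=\Big(\int_{B_1}\eta,\dots,\int_{B_g}\eta,\ \int_\gamma\eta,\ \epsilon(\eta)\Big),\\
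P^*(s)&=\Big(\frac{\mi}{2\pi}\int_{A_1}\omega_s,\dots,\frac{\mi}{2\pi}\int_{A_g}\omega_s,\ \Res_{\infty_-}\omega_s,\ 2s_{g+1}\Big).
\end{align*}
Since $\rho^*\omega_s=\overline{\omega_s}$, the vector $P^*(s)$ is real. A holomorphic differential is determined by its $A$-periods, so $P^*:\R^{g+1}[z]\to\R^{g+2}$ is an isomorphism. The form $\omega_p$ of Lemma~\ref{L:h} has real periods and no residues, so $P^*(p)=(0,\dots,0,2)$.

Let $q$ be a primitive of $\eta$ on the polygon. The residues of $q\omega_s$ at $\infty_\pm$ add up to $-\Res_{\infty_-}\omega_s\cdot\int_\gamma\eta-2s_{g+1}\epsilon(\eta)$. Hence Riemann's bilinear relation \cite[III.3]{FK} reads
\begin{equation}\label{eq:bilinear}
\langle P(\eta),P^*(s)\rangle=\sum_{z\ne\infty}\Res\,q\,\omega_s .
\end{equation}

\begin{lemma}\label{L:reciprocity}
The space $L(a)=\{P(\theta_\beta)\mid\beta\in\hat\calB_a\}\subset\R^{g+2}$ is a plane, and
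\[
L(a)^\perp=\{P^*((z^2+1)r)\mid r\in\R^{g-1}[z]\}.
\]
Moreover $a\in\calS^g_1$ if and only if $p(\mi)=0$.
\end{lemma}
\begin{proof}
For $\eta=\theta_\beta$, the only residues in \eqref{eq:bilinear} are at $z=\pm\mi$, and they are complex conjugate. At $z=\mi$ the principal part of $q$ is $\mi\beta(\mi)/y$. Thus
\[
\langle P(\theta_\beta),P^*(s)\rangle=4\RE\frac{\mi\,\beta(\mi)s(\mi)}{R'(\mi)}.
\]
As $\beta(\mi)$ and $s(\mi)$ range over $\C$, the first two statements follow. Finally, $a\in\calS^g_1$ means that the last coordinate vanishes on $L(a)$, that is, $P^*(p)\in L(a)^\perp$.
\end{proof}

\section{The local structure of $\calS^g_1$}\label{Se:local}
For $a\in\calS^g_1$, let $\beta_1,\beta_2\in\R^g[z]$ correspond to the normalised basis. Let $\Delta(a)$ be their resultant as polynomials of formal degree $g$. It vanishes exactly when $\deg\gcd(\calB_a)\ge2$.

\begin{proposition}\label{P:smooth}
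$\calS^g_1$ is a real-analytic submanifold of $\calH^g$ of codimension $2$. In local coordinates, $\det d\Pi$ is the product of $\Delta$ and a continuous function without zeros.
\end{proposition}
\begin{proof}
Locally $L:\calH^g\to\Gr(2,\R^{g+2})$ is real-analytic. Let $G=\Gr(2,\R^{g+1}\times\{0\})$. Then $\calS^g_1=L^{-1}(G)$, and $\Pi$ is the restriction of $L$.

Consider a curve in $\calH^g$ and $\beta\in\hat\calB_a$ varying along it. A dot denotes the derivative along the curve at fixed $z$. The form $\dot\theta_\beta$ is admissible in \eqref{eq:bilinear}, and $P(\dot\theta_\beta)$ is the derivative of $P(\theta_\beta)$. A primitive of $\dot\theta_\beta$ has at most simple poles, all of them at branch points. At a branch point $\zeta\ne\pm\mi$ its principal part is
\begin{equation}\label{eq:principal}
-\frac{\dot\zeta\,\beta(\zeta)}{(\zeta^2+1)\,y}.
\end{equation}
For $s=(z^2+1)r$ the form $\omega_s$ vanishes at $z=\pm\mi$. So \eqref{eq:bilinear} gives the variational formula of Rauch type
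\begin{equation}\label{eq:rauch}
\big\langle P(\dot\theta_\beta),P^*((z^2+1)r)\big\rangle=-4\RE\sum_{j=1}^g\frac{(\beta r)(\zeta_j)}{R'(\zeta_j)}\,\dot\zeta_j .
\end{equation}
Now let $a\in\calS^g_1$, so that $\beta r\in\R^{2g-1}[z]$. Evaluation at $\zeta_1,\dots,\zeta_g$ is an isomorphism $\R^{2g-1}[z]\to\C^g$. Hence the right hand side of \eqref{eq:rauch} identifies $\R^{2g-1}[z]$ with $T_a^*\calH^g$. By Lemma~\ref{L:reciprocity}, the cotangent space $L(a)\otimes L(a)^\perp$ of the Grassmannian is $\hat\calB_a\otimes\R^{g-1}[z]$. With these identifications, the transpose of $dL$ is
\[
\hat\calB_a\otimes\R^{g-1}[z]\to\R^{2g-1}[z],\qquad\beta\otimes r\mapsto\beta r .
\]
This is the Sylvester map, with determinant $\pm\Delta(a)$.

The conormal space of $G$ is $\hat\calB_a\otimes p_0$, where $p_0=p/(z^2+1)$. Multiplication by $p_0$ is injective. So $L$ is transverse to $G$, which proves the first statement. It also shows that $dL$ induces an isomorphism between the normal bundles of $\calS^g_1$ and of $G$, which proves the second.
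\end{proof}

The next proof starts from the Whitham equations and the Fermi curve, as in \cite[Section~4]{CS}.

\begin{proposition}\label{P:discrete}
The fibres of $\Pi$ are discrete.
\end{proposition}
\begin{proof}
A fibre is a real-analytic set. If it is not discrete, it contains a non-constant analytic arc $a_\tau$. Choose bases $\theta_{1,\tau},\theta_{2,\tau}$, with numerators $\beta_1,\beta_2\in\hat\calB_{a_\tau}$, for which $P(\theta_{l,\tau})$ is constant. Then $\dot\theta_l$ is the differential of a $\sigma$-odd meromorphic function $\dot q_l$. The last two entries of $P(\dot\theta_l)$ vanish, so $\dot q_l=O(z^{-2})$ at $\infty_\pm$. Hence $\dot q_l=c_l/y$ with $\deg c_l\le g-1$. The polynomial $c_1\beta_2-c_2\beta_1$ has degree at most $2g-1$. By \eqref{eq:principal} it vanishes at all $\zeta_j$ and $\bar\zeta_j$, so it is zero. Thus
\[
\dot q_1\theta_2=\dot q_2\theta_1 .
\]
Near $z=\mi$, the $\sigma$-odd primitives $q_1,q_2$ of $\theta_1,\theta_2$ have simple poles. The last equation says that $q_2$, as a function of $q_1$, does not depend on $\tau$. Hence there is a biholomorphic germ $\chi$ from $(\Sigma_{a_0},\mi)$ to $(\Sigma_{a_\tau},\mi)$ with $\chi^*\theta_{l,\tau}=\theta_{l,0}$.

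We show that $\chi$ extends to an isomorphism. The non-constant functions $f_\tau=\theta_{2,\tau}/\theta_{1,\tau}$ satisfy $f_\tau\circ\chi=f_0$. So the graph of $\chi$ lies on an irreducible algebraic curve $C\subset\Sigma_{a_0}\times\Sigma_{a_\tau}$, and on $C$ the pullbacks of $\theta_{l,0}$ and $\theta_{l,\tau}$ agree. The number $f_\tau(-\mi)=\overline{f_\tau(\mi)}$ is independent of $\tau$ and is not real. Hence the form $\theta_{2,\tau}-f_0(-\mi)\theta_{1,\tau}$ has exactly one pole, which is a double pole at $z=\mi$. Let $F_\tau$ be its $\sigma$-odd primitive near that point.

It follows that a branch of $C$ on which one coordinate is $\mi$ passes through $(\mi,\mi)$ and is given by $F_\tau=F_0+\mathrm{const}$. It is therefore the graph of a biholomorphic germ $\tilde\chi$. The germ $\chi^{-1}\circ\tilde\chi$ is a translation in the coordinate $F_0$, and it preserves $f_0$. But $f_0$ is non-constant and holomorphic at $F_0=\infty$, so it is not periodic, and $\tilde\chi=\chi$. Hence both projections of $C$ have degree one.

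The resulting isomorphism covers a M\"obius transformation of $z$ which fixes $\pm\mi$. The point which it sends to $\infty$ lies under a common zero of $\theta_{1,0}$ and $\theta_{2,0}$. There are only finitely many such transformations, so $a_\tau$ is constant. This is a contradiction.
\end{proof}

\section{The global parameterisation}\label{Se:global}
Let $Z\subset\bbH$ be a finite set. The quadratic differential $Q=\omega_p^2=p^2dz^2/R_Z$ defines a flat metric on $\overline\bbH$. We call its zeros and poles \emph{singular points}. Near infinity there is a unique holomorphic function $w=z+O(1/z)$ with $\IM w=H$ on $\overline\bbH$, and $Q=dw^2$ there. Away from its zero set and the singular points, $H$ has a gradient of length one.

For $x\in\R$, the \emph{ray} with label $x$ is the gradient line of $H$ which descends from $w=x+\mi\infty$. Let $\psi(x,t)$ be its point with $H=t$. Only finitely many gradient lines issue from singular points. An ascending gradient line which meets no singular point is part of a ray, because $H$ increases along it at unit speed. Hence for all but finitely many $x$ the ray reaches a regular point $\psi(x,0)$ of $\{H=0\}$, and one of two things happens. Either $\psi(x,0)\in\R$, and we put $\iota(x)=x$. Or the ray crosses $\{H=0\}$ and ascends on the other side as another such ray, whose label we call $\iota(x)$.

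Let $u(x,x')$ be the least $c$ such that $\psi(x,0)$ and $\psi(x',0)$ lie in one component of $\{H\le c\}$. Put $D(Z)=(\iota,u)$.

\begin{lemma}\label{L:forward}
$D=D(Z)$ is a diagram, and $\psi$ induces an isometry from $X_D$ onto $(\overline\bbH,|Q|)$. The odd vertices correspond to the points of $Z$. A point $\zeta\in Z$ has valence at least $3$ if and only if $p(\zeta)=0$.
\end{lemma}
\begin{proof}
Over each interval between exceptional labels, $\psi$ embeds a half strip isometrically. So $\iota$ is the identity or a reflection there. The closures of these strips cover $\overline\bbH$. The rays $x$ and $\iota(x)\ne x$ together form a curve which separates $\overline\bbH$ and is disjoint from $\R$ and from all other rays. This gives (D1), and (D3) is clear.

In the situation of (D2), join the rays $x_1,x_3$ by a path in $\{H\le c\}$, and do the same for $x_2,x_4$. The two resulting curves must meet. Above the level $c$ they consist of four different rays, so they meet in $\{H\le c\}$. Hence $x_1\sim_cx_2$.

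Let $c>0$ be a regular value of $H$, and let $K$ be a component of $\{H\le c\}$. Since $\{H>c\}$ is connected, $K\cap\{H=c\}$ is a single circle or line. It consists of the segments $\psi(\bar I_j,c)$ belonging to one $\sim_c$-class. The rays join these segments to infinity outside $K$ and are disjoint, so the segments occur in the order of their labels. This is the gluing rule of $X_D$.

Finally, an interior vertex of valence $k$ has cone angle $k\pi$, so $Q$ has order $k-2$ there. The order of $Q$ is odd exactly at the points of $Z$, and at such a point it is positive exactly when $p$ vanishes.
\end{proof}

\begin{lemma}\label{L:backward}
The map $Z\mapsto D(Z)$ is a bijection from the finite subsets of $\bbH$ onto the diagrams.
\end{lemma}
\begin{proof}
Let $D$ be a diagram. Then $X_D$ is a connected oriented surface with boundary, which agrees with the half plane $\IM w\ge0$ outside a large rectangle. We compute the Euler characteristic of the part inside the rectangle.

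Let $0=c_0<\dots<c_\ell$ be the values of $u$, and let $n_j$ be the number of $\sim_{c_j}$-classes, so that $n_\ell=1$. Let $\pi_j$ be the permutation of the $m+1$ intervals which sends each to its cyclic successor in its $\sim_{c_j}$-class. For a noncrossing partition and a noncrossing refinement of it, these permutations lie on a common geodesic from the identity with respect to the word length in transpositions \cite{Bi}. This means that $\pi_{j-1}^{-1}\pi_j$ has $m+1-(n_{j-1}-n_j)$ cycles. One cycle is the fixed point $I_m$, which accounts for the two ends of the level $c_j$. The other cycles are the remaining vertices on that level. So for $j\ge1$ this level has Euler characteristic $1-(n_{j-1}-n_j)$. The forest at level $0$ contributes $n_0$, and the top of the rectangle contributes $1$. Each of the $\ell+1$ open layers between these levels consists of annuli and one band, and contributes $-1$. The sum is $1$, so the part inside the rectangle is a disc.

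Hence there is a unique conformal map $z:X_D\to\overline\bbH$ with $z=w+O(1/w)$. Let $Z$ be the image of the odd vertices. By reflection, $dw^2$ extends to a rational quadratic differential, whose order is odd exactly on $Z\cup\bar Z$. All gluing maps have the form $w\mapsto\pm w+\text{real constant}$. Therefore $\pm\IM w$ is a single-valued harmonic function on $\Sigma_Z\setminus\{\infty_\pm\}$, and by Lemma~\ref{L:h} it is $h_Z$. So $H$ is the height function of $X_D$, the rays are the vertical lines, and $D(Z)=D$. If $D$ was of the form $D(Z')$, then Lemma~\ref{L:forward} and the uniqueness of $z$ give $Z=Z'$.
\end{proof}

To obtain continuity in both directions we allow branch points to collide.

\begin{lemma}\label{L:limit}
Let $Z_n\subset\bbH$ be sets of $g+1$ points with $R_{Z_n}\to R$. Let $Z$ be the set of roots of $R$ of odd order in $\bbH$. Then $D(Z_n)\to D(Z)$.
\end{lemma}
\begin{proof}
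Let $E$ be the set of all roots of $R$, and choose $r$ such that $E$ and all $Z_n$ lie in $|z|<r$. We have $|h_{Z_n}|\le|\IM z|$. So every subsequence has a subsequence which converges locally uniformly on the part of $y^2=R$ over $\C\setminus E$. On the two sheets over $|z|>r$, the functions $h_{Z_n}\mp\IM z$ are bounded by $2r$ and vanish at infinity. The limit therefore has the behaviour at $\infty_\pm$ required in Lemma~\ref{L:h}. It is bounded near $E$, so it extends harmonically to the normalisation $\Sigma_Z$, and equals $h_Z$.

Thus $H_n\to H$ uniformly outside any neighbourhood of $E$. Also $Q_n\to Q$ away from $E$, and $w_n\to w$ uniformly near infinity. In particular there is an $M$ such that every $w_n$ is a coordinate on $|w|>M$. This bounds the subdivisions and the functions $u_n$.

For all but finitely many $x$, the rays $x$ and $\iota(x)$ of $Z$ avoid $E$ and the singular points. The corresponding rays of $Z_n$ then converge to them, so $\psi_n(x,0)\to\psi(x,0)$ and $\iota_n(x)\to\iota(x)$.

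The number $u(x,x')$ is the infimum of $\max H$ over all paths from $\psi(x,0)$ to $\psi(x',0)$, and likewise for $u_n$. A path can be diverted along small circles or half circles around the points of $E$. The oscillation of $H$ on these circles is small, and hence so is that of $H_n$ for large $n$. So the diversion raises the maximum by an arbitrarily small amount. On the diverted paths $H_n\to H$ uniformly. Hence $u_n(x,x')\to u(x,x')$.
\end{proof}

\begin{proposition}\label{P:homeo}
Assign to $a\in\calS^g_1$ the diagram $D(Z)$ together with the vertex at $z=\mi$. This is a homeomorphism $\calS^g_1\to\calD^g$.
\end{proposition}
\begin{proof}
Consider sets of $g+1$ points. If $Z_n\to Z$, then $D(Z_n)\to D(Z)$ by Lemma~\ref{L:limit}. Conversely, suppose that $D(Z_n)\to D(Z)$. Since the diagrams are bounded, the functions $z=w+O(1/w)$ are univalent on a common domain $|w|>M$. Such a function omits only values with $|z|\le2M$, so the sets $Z_n$ are bounded. Let $R$ be an accumulation point of $R_{Z_n}$. By Lemmata~\ref{L:limit} and~\ref{L:backward}, its roots of odd order in $\bbH$ form the set $Z$. Comparing degrees gives $R=R_Z$. Thus $Z_n\to Z$.

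When $Z_n\to Z$, the poles of $Q_n$ are simple and stay apart, so the flat distances converge locally uniformly. Hence marked vertices converge in the sense defined after Definition~\ref{D:model} exactly when the corresponding points of $Z_n$ converge.

The bijection $Z\mapsto D(Z)$ commutes with the maps $z\mapsto\kappa z+x_0$. Exactly one of these maps moves the marked point to $\mi$. By Lemmata~\ref{L:reciprocity} and~\ref{L:forward}, the marked vertex then has valence at least $3$ if and only if $a\in\calS^g_1$.
\end{proof}

The \emph{type} of $(D,v)$ consists of the permutation which $\iota$ induces on the intervals of the coarsest subdivision, the chain of partitions $\sim_c$ of these intervals, and the vertex $v$. Let $e$ be the number of $\iota$-orbits of bounded intervals, and let $\ell$ be the number of positive values of $u$. Within a type, the $e$ lengths and the $\ell$ differences of successive values of $u$ are arbitrary positive numbers. Up to scaling they form an open simplex of dimension $e+\ell-1$.

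\begin{lemma}\label{L:cells}
There are finitely many types, and each simplex is embedded real-analytically in $\calS^g_1$. Its dimension is at most $2g-2$. If equality holds, then $(\iota,\tau u)$, $\tau\in[0,1]$, defines a path in $\calD^g$.
\end{lemma}
\begin{proof}
Let $Y$ be the forest of the diagram $(\iota,0)$, subdivided by the intervals of $D$. It is a tree with $e$ bounded edges and $e+1$ vertices. By (D1) and (D2), forgetting the height gives a map $X_D\to Y$, whose fibres are connected unions of vertical lines. The fibre over each vertex contains a singular point, since otherwise the subdivision could be made coarser.

Let $p$ have $n_1$ different real roots and $n_2$ different roots in $\bbH\setminus Z$. Since $p(\pm\mi)=0$, we have $n_1+2n_2\le g-1$. Counting singular points gives $e+1\le g+1+n_1+n_2$. The positive values of $u$ are critical values of $H$, so $\ell\le n_2$. Hence $e+\ell-1\le2g-2$, and the number of types is finite.

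If equality holds, then the fibre over each vertex of $Y$ contains exactly one singular point. If this point is an odd vertex, then its fibre consists of the rays ascending from it. Its image is then off the base line and has the same valence. Any other singular point emits an even number of vertical lines or lies on $\R$, so its image has even valence or lies on the base line. Thus $(\iota,0)$ has $g+1$ odd vertices and $v$ keeps its valence. This gives the path.

Two surfaces $X_D$ of the same type are related by a map which is affine on each rectangle $I_j\times(c_{k-1},c_k)$, where $c_{\ell+1}=\infty$, and preserves lengths in the unbounded directions. This map is quasiconformal, and its Beltrami coefficient depends real-analytically on the parameters. By the theorem of Ahlfors and Bers on analytic dependence \cite{AB}, so does $Z$. Conversely, the parameters are real or imaginary parts of integrals of $\omega_p$ between singular points. These integrals extend to analytic functions near $a$ in $\calH^g$, if each root of $p$ outside $Z$ is continued as the mean of the nearby roots. So the parameterisation is an immersion, and by Proposition~\ref{P:homeo} it is an embedding.
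\end{proof}

\section{The topology of $\calS^g_1$}\label{Se:topology}
A \emph{tripod} is a tree with three edges, which meet in the marked vertex.

\begin{lemma}\label{L:low}
$\calD^2$ is one open triangle, and $\calD^3$ is homeomorphic to $\bbS^1\times\R^3$.
\end{lemma}
\begin{proof}
A floating tree has an even number of odd vertices, and at least four if it contains $v$. A tree rooted on the base line by a single edge has an odd number of odd vertices, and at least three if it contains $v$. So for $g=2$ the forest is one rooted tripod and $u=0$. The three edge lengths form a triangle.

For $g=3$ there are the two possibilities shown in Figure~\ref{fig:forests}. In the first, there is one floating tripod. By (D2) its labels fill an interval, which is the contour of the tripod cut open at a base point. The function $u$ has one positive value. In the second, $u=0$ and there are a rooted tripod and a rooted segment, in either order, with roots at a distance $d\ge0$.

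Normalise the total length of the trees to be $1$. Let $M$ be the space of planar tripods of length $1$ with a base point on the contour. It is the mapping torus of the rotation of an open triangle by one third of a turn, so $M\cong\bbS^1\times\R^2$. Let $M^\circ\subset M$ be the open set on which the base point is not at a vertex, and put
\[
U=\{(\mu,\tau)\in M\times\R\mid\tau>0\text{ or }\mu\in M^\circ\}.
\]
For $\tau>0$, map $(\mu,\tau)$ to the floating tripod $\mu$ with $\max u=\tau$. For $\tau\le0$, cut $\mu$ at its base point into a segment and a tripod. Root these at the cut, at a distance $|\tau|$ from each other and in the order in which the contour visits them. At $\tau=0$ this has the same $\iota$ as the floating tripod. So we have a continuous bijection $U\to\calD^3$. Both spaces are $4$-manifolds, and by invariance of domain it is a homeomorphism.

Finally, let $\delta$ be the distance from the complement of $U$ in a product metric. Then $(\mu,\tau)\mapsto\big(\mu,\int_1^\tau(1+\delta(\mu,\tau')^{-1})\,d\tau'\big)$ is a homeomorphism $U\to M\times\R$.
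\end{proof}

\begin{lemma}\label{L:connected}
$\calS^g_1$ is non-empty and connected. For $g\ge3$ it is not simply connected.
\end{lemma}
\begin{proof}
Call a forest \emph{standard} if it consists of a rooted tripod and $g-2$ rooted segments. These forests belong to $\calD^g$, which is therefore non-empty. Finitely many simplices of dimension less than $2g-2$ cannot cover an open subset of the manifold $\calS^g_1$. So by Lemma~\ref{L:cells}, every component contains a point with $u=0$. This is a planar forest rooted on the base line.

Call a vertex \emph{inner} if it is not on the base line. Shrinking an edge to a point is a path in $\calD^g$, provided that one end of the edge is an inner vertex of even valence. Indeed, no odd vertex is lost or created, and none loses valence. We first remove all even inner vertices by shrinking the edges to their parents.

Now let an inner vertex $v'$ have at least two children, or at least four if it is the marked vertex. By reversing a shrinking, move its first two children to a new vertex of valence $4$ just below $v'$. Then shrink the edge from the new vertex to its parent. This passes two children of $v'$ to the parent of $v'$, and lowers the sum of the depths of the odd vertices. When no such step remains, the marked vertex has two children and all other inner vertices are leaves. The forest is then standard.

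Standard forests with the tripod in the same position are joined by changing lengths. By Lemma~\ref{L:low}, the two positions in genus three are joined by a path. Rooting $g-3$ further segments on the unbounded intervals turns it into a path in $\calD^g$ which exchanges the tripod with a neighbour. Hence $\calD^g$ is connected.

For $g\ge3$, take a floating tripod with equal edges together with $g-3$ rooted segments. Move the base point through one third of the contour. This is a loop which permutes the three leaves of the tripod cyclically, and hence permutes three roots of $a$. It is not contractible, even in $\calH^g$.
\end{proof}

\section{The Proof of Theorem~\ref{Th:main}}\label{Se:proof}
Part (ii) is Proposition~\ref{P:homeo} together with Lemmata~\ref{L:cells} and~\ref{L:low}.

Let $N\subset\calS^g_1$ be the zero set of $\Delta$. By Proposition~\ref{P:smooth} it is the set where $d\Pi$ is singular. If $N$ had an interior point, then $d\Pi$ would have constant rank less than $2g-2$ on some open set. The fibres there would have positive dimension, which contradicts Proposition~\ref{P:discrete}. This proves (iii).

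Rational planes are countable and dense in the Grassmannian. So by \eqref{eq:rational} and (iii), the set $\calP^g_1$ is countable and dense in $\calS^g_1$, which is closed in $\calH^g$. Together with Proposition~\ref{P:smooth} and Lemma~\ref{L:connected} this proves (i).

The first statement of (iv) is in Lemma~\ref{L:connected}. For the second, let $k(a)$ be the number of roots of $b_1-\mi b_2$ in the open unit disc, where $(b_1,b_2)$ is the normalised basis. It is invariant under rotations of $\lambda$. The unimodular roots of $b_1-\mi b_2$ are those of $\gcd(\calB_a)$, with the same multiplicities. On $\calH^g\setminus\calS^g$, the winding number of \cite{CS} equals $g+1-2k$. By \cite[Theorem~3.5]{CS} it takes each of the values $1-g,3-g,\dots,g-1$. So $k$ takes each of the values $1,\dots,g$ there.

The analytic set $N$ has dimension at most $2g-3$. The union $N'$ of its rotations is closed and has dimension at most $2g-2$, so $\calH^g\setminus N'$ is connected. On this set $b_1-\mi b_2$ has at most one unimodular root, which is simple. Hence near any point $a$ of this set, $k$ takes only the values $k(a)$ and $k(a)+1$, and it is locally constant if $a\notin\calS^g$. Suppose that some $j\in\{1,\dots,g-1\}$ is not a value of $k$ on $\calS^g\setminus N'$. Then $\{k\le j\}$ is a non-empty proper subset of $\calH^g\setminus N'$ which is open and closed, and this is impossible. So for $g\ge3$, the function $k$ takes both values $1$ and $2$ on $\calS^g_1\setminus N$.

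For $a\in\calS^g_1\setminus N$, let $z_1,\dots,z_g$ be the roots of $\beta_1-\mi\beta_2$. Exactly $k(a)$ of them lie in $\bbH$. Up to a constant and a positive factor, $\Delta(a)$ equals
\[
\prod_{j,l}(z_j-\bar z_l)=\mathrm{const}\cdot\prod_j\IM z_j\prod_{j<l}|z_j-\bar z_l|^2 .
\]
Thus the sign of $\Delta$ is a constant times $(-1)^k$, and both signs occur. Since $\calS^g_1$ is connected and $N$ is nowhere dense, there is a point $a_*$ such that $\Delta$ takes both signs in each of its neighbourhoods. By Proposition~\ref{P:smooth}, so does $\det d\Pi$.

By Proposition~\ref{P:discrete} there are arbitrarily small closed balls $U$ around $a_*$ with $\Pi(a_*)\notin\Pi(\partial U)$. The Brouwer degree of $\Pi|_U$ has a constant value $d$ on a ball $B$ around $\Pi(a_*)$. Choose $\varepsilon=\pm1$ with $\varepsilon d\le0$. The interior points of $U$ at which $\det d\Pi$ has the sign $\varepsilon$ cover a non-empty open subset of $B$. The critical values of $\Pi|_U$ form a compact null set. So this open subset contains a rational plane which is a regular value. If it had only one preimage in $U$, then $d$ would equal $\varepsilon$. Hence it has at least two, and by \eqref{eq:rational} they belong to $\calP^g_1$. This proves (iv).\qed

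\section{Common roots off the unit circle}\label{Se:roots}
\noindent{\it Proof of Corollary~\ref{C:conjecture}.}
Theorem~\ref{Th:main}~(i) gives $\overline{\calP^g}=\calS^g$. The rotation map $\bbS^1\times\calS^g_1\to\calR^g$ is analytic with finite fibres, so $\calR^g$ has dimension at least $2g-1$ at every point of $\calS^g$. This is the maximal dimension, since $\calR^g\ne\calH^g$ by the proof of \cite[Theorem~3.5]{CS}. Hence $\calS^g\subset\calR^g_{\max}$, and the reverse inclusion is proved in \cite{CS}.

It remains to find an element of $\calR^g\setminus\calS^g$. We use the following known fact. Suppose that branch points of a hyperelliptic curve collide away from the poles. Then the $\sigma$-odd differential of the second kind with imaginary periods and given principal parts converges to the corresponding differential on the normalisation. This follows from the maximum principle; see \cite[Lemma~2.2 and Corollary~2.3]{CKKS} and \cite[Section~2]{Og}.

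\smallskip\noindent{\it Genus three.}
For $s,\delta>0$, the function $x=s+\frac\delta4(\lambda+\lambda^{-1}+2)$ maps $\bbS^1$ onto $[s,s+\delta]$. Let $a_s\in\calH^3$ be a positive multiple of $\lambda^3x(x^2+1)$. It has real coefficients, so $\calB_{a_s}$ has a basis
\[
b_1=\lambda^2B(x),\qquad b_2=\mi\lambda^2(\lambda-\lambda^{-1})(x-\kappa),
\]
where $B$ is a real monic quadratic polynomial and $\kappa\in\R$. Up to real factors, $\Theta(b_1)$ and $\Theta(b_2)$ are
\[
\frac{B(x)\,dx}{\sqrt{x(x^2+1)(x-s)(x-s-\delta)}}\qquad\text{and}\qquad\frac{\mi\,(x-\kappa)\,dx}{\sqrt{x(x^2+1)}} .
\]
Put $J_n=\int_0^1t^n(t-t^3)^{-1/2}dt$. For real $c$,
\[
\int_0^{\mi}\frac{(x-c)\,dx}{\sqrt{x(x^2+1)}}=\pm e^{\mi\pi/4}(\mi J_1-cJ_0).
\]
This is real for $c=J_1/J_0$ and imaginary for $c=-J_1/J_0$. Hence $\kappa=J_1/J_0\in(0,1)$, and $B\to(x-s)(x+\kappa)$ as $\delta\to0$, uniformly for $s\in[\kappa,1]$.

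The integral of the first form over $[0,s]$ is real and is half of a period, so it vanishes. Thus $B$ has a root $x_1(s)\in(0,s)$. For a fixed small $\delta$, this root is close to $s$ and the other root is negative. So $b_1$ has no unimodular root, and $a_s\notin\calS^3$. Since $x_1(\kappa)<\kappa<x_1(1)$, the analytic function $x_1(s)-\kappa$ changes sign at some $s_*\in(\kappa,1)$. Then $a_{s_*}\in\calR^3\setminus\calS^3$.

\smallskip\noindent{\it Higher genus.}
At $s=s_*$, the function $f=b_2/b_1$ has a simple zero at $\lambda=1$. So we can choose $g-3$ different points $\alpha_j\in\bbS^1$ with $df(\alpha_j)\neq0$ which form a set invariant under complex conjugation. Restrict $s$ to a small closed interval around $s_*$ on which $df(\alpha_j)\ne0$ still holds. For small $\varepsilon>0$ put
\[
a_{s,\varepsilon}=a_s\prod_j(\lambda-e^\varepsilon\alpha_j)(e^{-\varepsilon}-\bar\alpha_j\lambda)\in\calH^g .
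\]
This polynomial is real. So $\calB_{a_{s,\varepsilon}}$ has a basis consisting of a real and an imaginary polynomial, whose differentials converge to $\Theta(b_1)$ and $\Theta(b_2)$ as $\varepsilon\to0$. The simple real roots in the unit disc over $x=x_1(s)$ and $x=\kappa$ therefore persist as real roots. By the intermediate value theorem they coincide for some $s$, and then $a_{s,\varepsilon}\in\calR^g$.

A unimodular common root could only lie near some $\alpha_j$. Use the coordinate $\xi=-\mi\ln(\lambda/\alpha_j)$ on a fixed small disc. The cycle around the branch points $\xi=\pm\mi\varepsilon$ is reversed by $\rho$, so both periods along it vanish. The two differentials can thus be written as $d\big(\sqrt{\xi^2+\varepsilon^2}\,k_l\big)$, with $k_1,k_2$ holomorphic on the disc. On the boundary circle the differential determines $k_l$ up to a multiple of $(\xi^2+\varepsilon^2)^{-1/2}$, and $\oint k_l\,d\xi=0$ fixes this multiple. Hence $k_l\to q_l/\xi$, where $q_l$ is the primitive of $\Theta(b_l)$ with $q_l(0)=0$.

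The Wronskian of these limits at $\xi=0$ is $\frac12(q_1'q_2''-q_2'q_1'')(0)$, which is non-zero because $df(\alpha_j)\ne0$. So for small $\varepsilon$ the Wronskian of $k_1,k_2$ has no zero on a smaller fixed disc. A common root in that disc would satisfy $\xi k_l+(\xi^2+\varepsilon^2)k_l'=0$ for $l=1,2$. This forces $\xi=0=\xi^2+\varepsilon^2$, which is impossible. Hence $a_{s,\varepsilon}\notin\calS^g$.\qed

\begin{thebibliography}{99}
\bibitem{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. \textbf{72} (1960), 385--404.

\bibitem{BT} M.~Bertola and A.~Tovbis, \emph{Dirichlet energy and focusing NLS condensates of minimal intensity}, arXiv:2412.19373.

\bibitem{Bi} P.~Biane, \emph{Some properties of crossings and partitions}, Discrete Math. \textbf{175} (1997), 41--53.

\bibitem{Bob} A.~I. Bobenko, \emph{All constant mean curvature tori in $\R^3$, $S^3$, $H^3$ in terms of theta-functions}, Math. Ann. \textbf{290} (1991), 209--245.

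\bibitem{BBK} C.-F. B\"odigheimer, F.~Boes, and F.~Kranhold, \emph{Computations in the unstable homology of moduli spaces of Riemann surfaces}, arXiv:2209.08148.

\bibitem{Bog} A.~B. Bogatyrev, \emph{A combinatorial description of a moduli space of curves and of extremal polynomials}, Sb. Math. \textbf{194} (2003), 1451--1473.

\bibitem{CKKS} E.~Carberry, M.~Kilian, S.~Klein, and M.~U. Schmidt, \emph{The space of genus two spectral curves of constant mean curvature tori in $\R^3$}, arXiv:2110.00436.

\bibitem{CS} E.~Carberry and M.~U. Schmidt, \emph{The prevalence of tori amongst constant mean curvature planes in $\R^3$}, J. Geom. Phys. \textbf{106} (2016), 352--366.

\bibitem{DM} M.~Dougherty and J.~McCammond, \emph{Geometric combinatorics of polynomials II: polynomials and cell structures}, arXiv:2410.03047.

\bibitem{EKT} N.~M. Ercolani, H.~Kn\"orrer, and E.~Trubowitz, \emph{Hyperelliptic curves that generate constant mean curvature tori in $\R^3$}, Integrable systems (Luminy, 1991), Progr. Math., vol. 115, Birkh\"auser, 1993, pp.~81--114.

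\bibitem{FK} H.~M. Farkas and I.~Kra, \emph{Riemann surfaces}, second ed., Springer, 1992.

\bibitem{HOS} N.~Hasse, R.~Ogilvie, and M.~U. Schmidt, \emph{A new invariant for doubly periodic solutions of the sinh-Gordon equation}, arXiv:2610.39935.

\bibitem{Hi} N.~Hitchin, \emph{Harmonic maps from a 2-torus to the 3-sphere}, J. Differential Geom. \textbf{31} (1990), 627--710.

\bibitem{Ja} C.~Jaggy, \emph{On the classification of constant mean curvature tori in $\R^3$}, Comment. Math. Helv. \textbf{69} (1994), 640--658.

\bibitem{Og} R.~Ogilvie, \emph{Whitham deformations of nodal spectral curves of the sinh-Gordon equation}, arXiv:2610.40197.

\bibitem{PS} U.~Pinkall and I.~Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. \textbf{130} (1989), 407--451.

\bibitem{Wen} H.~C. Wente, \emph{Counterexample to a conjecture of H.~Hopf}, Pacific J. Math. \textbf{121} (1986), 193--243.
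\end{thebibliography}
\end{document}
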